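# On an exact positivity preserving scheme for jump-extended CIR processes: the completely monotone case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the alpha-CIR process can be simulated without discretisation error, for every $\alpha\in(1,2)$ and without the Feller condition. If an evaluation of the Riccati solution counts as one operation, the expected cost of a step is bounded uniformly in the step size and the current state. With elementary operations only, the scheme is still exact and the cost of a step is polylogarithmic. The scheme comes from a general inequality. Every spectrally positive infinitely divisible law with a completely monotone Lévy density is bounded by $3.3$ times a law which is explicit in terms of its Laplace transform. This gives a single exact sampler for the whole class, which uses the transform only on the positive half-line. We also prove that the class contains the non-negative linear functionals of multi-type branching processes with immigration and completely monotone jumps.

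## Introduction

This article concerns the exact simulation of the *alpha-CIR process*, the non-negative solution of
$$
dX_t=(a-kX_t)\,dt+\sigma_1X_t^{1/2}\,dW_t+\sigma_2X_{t-}^{1/\alpha}\,dZ_t,\qquad X_0=x_0\ge0. \tag{0.1}
$$
Here $W$ is a Brownian motion and $Z$ is an independent compensated spectrally positive $\alpha$-stable process with $\alpha\in(1,2)$. The solution is a continuous state branching process with immigration (CBI), see Fu and Li [13]. Jiao et al. [18] proposed it as a model for sovereign interest rates.

When $\sigma_2=0$ the transition law is a scaled non-central chi-square law, which is easy to sample. With jumps of infinite variation, positive paths have instead been produced by discretisation. Li and Taguchi [21] constructed an implicit scheme for (0.1). When both noises are present, they obtained the strong rate $1/\log n$ for $a>\sigma_1^2/2$ and $\alpha>\sqrt2$. Li and Liu [20] obtained a polynomial rate for the alpha-CEV process and noted that their method applies to (0.1) under the same condition on $a$. Without that condition such schemes can be very slow. Already for $\sigma_2=0$ and $2a<\sigma_1^2$, Hefter and Jentzen [17] showed that no method based on equidistant Brownian increments has order above $2a/\sigma_1^2$.

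It is therefore natural to sample the transition law itself. For $\sigma_1=0$ its Riccati equation can be solved in closed form. In general it cannot, and we know of no earlier exact method for $\sigma_1\sigma_2>0$. The transform methods of Devroye [10] and Barabesi and Pratelli [1] need an integrable, twice differentiable characteristic function. Here the variance is infinite, and the density is unbounded when $2a<\sigma_1^2$. The method of Chi [7] needs an explicit Lévy density. Numerical inversion (Ridout [23]) and truncated series (Bondesson [2]) are approximate. Exact methods of infinite variation type have been developed for particular families, for example by Grabchak [15] for tempered stable laws.

Our approach has two parts. The first concerns the whole Bondesson class, which contains the generalised gamma convolutions and the one-sided stable and tempered stable laws, see [3]. Theorem 2.6 gives a rejection envelope with the absolute constant $3.3$, under no moment, smoothness or scaling assumption. It is an analogue of Devroye's universal envelope for log-concave densities [9], with the Laplace transform as input in place of the density. Theorem 2.7 turns it into an exact sampler. Theorem 2.8 shows that exactness survives when the transform can only be computed approximately.

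The second part, Theorem 2.9, shows that the laws arising from CBI processes with completely monotone jumps belong to this class. Its proof applies an implicit Euler scheme to the Riccati equation. The two parts are combined for (0.1) in Corollary 2.11.

Several ingredients are known. The inversion property in Lemma 2.2 is due to Nakamura [22]. Burridge et al. [6] combined it with Kendall's identity and observed the resulting complete monotonicity in time of Lévy transition densities. Lemma 2.4 is a version of their observation. Our change of variable is a saddlepoint equation in the sense of Daniels [8], and deciding a rejection test through successive bounds is Devroye's series method [11]. Handa [16] related stationary laws of CBI processes to generalised gamma convolutions.

## Notations and Assumptions

We assume $a>0$, $k\in\mathbb R$, $\sigma_1,\sigma_2\ge0$ and $\sigma_1+\sigma_2>0$. The process $Z$ is normalised by $\log\mathbb E[e^{-\lambda Z_1}]=\lambda^\alpha/\sin(\pi(\alpha-1)/2)$. We use a grid $0=t_0<\dots<t_n=T$ with $\Delta t_i=t_{i+1}-t_i\le1$. The positive constants $c,C$ may change between occurrences.

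A *complete Bernstein function* (CBF) has the form
$$
F(\lambda)=d_0+d_1\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+s}\,\varrho(ds),\qquad d_0,d_1\ge0,\quad \int\frac{\varrho(ds)}{1+s}<\infty .
$$
CBFs are closed under non-negative linear combinations, composition and finite pointwise limits on $(0,\infty)$, see Schilling et al. [24, Chapter 7].

We write $\mathcal B$ for the class of infinitely divisible laws with no negative jumps and a completely monotone Lévy density. A Gaussian part is allowed. Writing the Lévy density as $\int se^{-sz}\rho(ds)$, the law of $\xi$ is in $\mathcal B$ exactly when
$$
\kappa(\lambda):=\log\mathbb E[e^{-\lambda\xi}]=\gamma\lambda+\beta\lambda^2+\int_{(0,\infty)}\Big(\frac{\lambda}{1+s}-\frac{\lambda}{\lambda+s}\Big)\rho(ds), \tag{0.2}
$$
with $\gamma\in\mathbb R$, $\beta\ge0$ and $\int(1+s)^{-2}\rho(ds)<\infty$. This includes the case where $-\kappa$ is a CBF vanishing at $0$. When sampling, we assume that $\xi$ is not constant.

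Costs are counted in the real number model of [11]. The *elementary operations* are exact arithmetic, comparison, $\exp$, $\log$, $\cos$ and drawing a uniform variable.

## 1. An exact scheme for the alpha-CIR process

Set $\eta=\sigma_2^\alpha/\sin(\pi(\alpha-1)/2)$ and
$$
\chi(\lambda)=\tfrac12\sigma_1^2\lambda+\eta\lambda^{\alpha-1},\qquad \psi(\lambda)=k\lambda+\lambda\chi(\lambda).
$$
By [13, 18], the law of $X_{t+\Delta}$ given $X_t=x$ has
$$
\kappa(\lambda)=-xv_\Delta(\lambda)-au_\Delta(\lambda),\qquad \partial_tv_t=-\psi(v_t),\quad v_0=\lambda,\quad u_t=\int_0^tv_s\,ds. \tag{1.1}
$$
Theorem 2.9 will show that this is of the form (0.2). We describe one step of the scheme for an arbitrary $\kappa$ of that form.

For $\lambda>0$ define
$$
M(\lambda)=\lambda\kappa'(\lambda)-\kappa(\lambda),\qquad \mu(\lambda)=\lambda^2\kappa''(\lambda),\qquad y(\lambda)=\frac1\lambda-\kappa'(\lambda).
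$$
The function $M$ increases from $0$ and $y$ decreases from $+\infty$. Our proposal is $y(\Lambda)$, where $\Lambda\in(0,\infty]$ has the law
$$
\mathbb P[\Lambda>\lambda]=e^{-M(\lambda)}. \tag{1.2}
$$

To define the acceptance probability, put $c_j=\lambda^j\kappa^{(j)}(\lambda)/j!$ and
$$
K_\lambda(z)=\kappa(\lambda+\lambda z)-\kappa(\lambda)+\lambda y(\lambda)z .
$$
The Taylor series of $K_\lambda$ is $z+\sum_{j\ge2}c_jz^j$. Let $p+\sum_{j\ge2}b_jp^j$ be its compositional inverse, and let $L=2(1+\mu(\lambda))$. Lemma 2.3 provides a measure $\pi_\lambda$ on $(0,L]$ with
$$
\int w^j\,\pi_\lambda(dw)=(-1)^{j+1}b_{j+2},\qquad j\ge0. \tag{1.3}
$$
With $\theta(w)=w^{-3}e^{-1/w}$ and $\theta(0)=0$, set
$$
r(\lambda)=e\,\frac{1+\mu(\lambda)}{\mu(\lambda)}\int\theta\,d\pi_\lambda,\qquad r(\infty)=1. \tag{1.4}
$$

Let $P_N$ be the Chebyshev interpolant of degree $N$ of $\theta$ on $[0,L]$. Let $r_N(\lambda)$ be (1.4) with $P_N$ in place of $\theta$. By (1.3) and series reversion, $r_N$ is obtained from $c_2,\dots,c_{N+2}$ in $O(N^3)$ operations. For an integer $m\ge1$ put
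$$
\varepsilon_N=A_mL^{m+1}N^{-m},
$$
where $A_m\ge1$ is a fixed upper bound for $2\int_0^\infty|\theta^{(m+1)}(w)|\,dw$. Such a bound is explicit, since $\theta^{(m+1)}$ is $e^{-1/w}$ times a polynomial in $1/w$.

**The scheme.** Take $m=4$. Fix $\lambda_0>0$ and write $\lambda_j=2^j\lambda_0$ for $j\in\mathbb Z$.

1. Draw a standard exponential variable $\mathcal E$. If $\mathcal E\ge M(\infty)$, return $y(\infty)$ with probability $1/3.3$ and restart otherwise. If $\mathcal E<M(\infty)$, find by doubling and bisection the integer $J$ with $M(\lambda_J)\le\mathcal E<M(\lambda_{J+1})$.

2. Draw $\lambda$ uniformly in $[\lambda_J,\lambda_{J+1}]$ and keep it with probability
$$
e^{M(\lambda_J)-M(\lambda)}\,\frac{M'(\lambda)}{2M'(\lambda_J)}.
$$
Repeat until a value is kept, and call it $\Lambda$.

3. Draw $U$ uniformly in $[0,3.3]$. Find the first $N\in\{8,16,32,\dots\}$ with $|U-r_N(\Lambda)|>\varepsilon_N$. If $U<r_N(\Lambda)$, return $y(\Lambda)$. Otherwise restart from Step 1.

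For the alpha-CIR process, set $X^n_{t_0}=x_0$. Obtain $X^n_{t_{i+1}}$ by applying the scheme to (1.1) with $x=X^n_{t_i}$ and $\Delta=\Delta t_i$.

**Remark 1.1.** If $\xi\ge0$ then $\kappa'\le0$, so $y(\lambda)\ge1/\lambda>0$. Positivity thus requires no truncation or reflection. The first case in Step 1 occurs only when $\xi$ has an atom. In that case $M(\infty)$ and $y(\infty)$ are part of the input.

## 2. Exactness and cost

### 2.1 Auxiliary estimates

**Lemma 2.1.** *Let $\kappa$ be as in (0.2).*

*(i) We have $M'=\mu/\lambda>0$, $y'=-(1+\mu)/\lambda^2$, $M(0+)=0$ and $\mu\le2M$.*

*(ii) The function $\mu(\lambda)/\lambda^2$ is non-increasing and $\lambda\mu(\lambda)$ is non-decreasing.*

*(iii) We have $\xi\ge y(\infty)$ almost surely and $\mathbb P[\xi=y(\infty)]=e^{-M(\infty)}$.*

*(iv) The function $K_\lambda(z)/z$ is a CBF equal to $1$ at $0$, and $|c_j|\le\mu(\lambda)/2$ for $j\ge2$.*

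*Proof.* Differentiating (0.2) gives
$$
\kappa''(\lambda)=2\beta+\int\frac{2s\,\rho(ds)}{(\lambda+s)^3},\qquad M(\lambda)=\beta\lambda^2+\int\frac{\lambda^2\rho(ds)}{(\lambda+s)^2}.
$$
This proves (i) and (ii).

If $y(\infty)=-\kappa'(\infty)$ is finite, then $\beta=0$ and
$$
\kappa(\lambda)+\lambda y(\infty)=-\int\frac{\lambda}{\lambda+s}\,\rho(ds).
$$
As $\lambda\to\infty$ this tends to $-\rho(0,\infty)=-M(\infty)$, which gives (iii). If $y(\infty)=-\infty$, then $\beta>0$ or $\rho$ is infinite, so $M(\infty)=\infty$ and (iii) holds again.

With $w=\lambda/(\lambda+s)$, direct substitution gives
$$
K_\lambda(z)=z+\beta\lambda^2z^2+\int\frac{s\lambda^2}{(\lambda+s)^3}\,\frac{z^2}{1+wz}\,\rho(ds)=z+z^2\int_{[0,1]}\frac{\tau(dw)}{1+wz},
$$
where $\tau$ is a measure of mass $\mu(\lambda)/2$. This proves (iv). ∎

**Lemma 2.2** (Nakamura [22, Proposition 2]; see also [6, proof of Proposition 1]). *If $R$ is a CBF which is not identically zero, then the inverse of $z\mapsto zR(z)$ on $[0,\infty)$ is a CBF.*

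**Lemma 2.3.** *Let $\Phi_\lambda$ be the inverse of $K_\lambda$ on $[0,\infty)$. There is a measure $\pi_\lambda$ on $(0,L]$ satisfying (1.3) such that*
$$
\Phi_\lambda(p)=p-p^2\int\frac{\pi_\lambda(dw)}{1+pw},\qquad \int\pi_\lambda(dw)=\frac{\mu(\lambda)}2,\qquad \int\frac{\pi_\lambda(dw)}{w}\le1. \tag{2.1}
$$

*Proof.* By Lemmas 2.1(iv) and 2.2, we can write $\Phi_\lambda(p)=d_1p+\int p(p+s)^{-1}\varrho(ds)$. Moreover
$$
d_1+\int s^{-1}\varrho(ds)=\Phi_\lambda'(0+)=1.
$$
Let $\pi_\lambda$ be the image of $s^{-2}\varrho(ds)$ under $w=1/s$. The identity
$$
\frac p{p+s}=\frac ps-\frac{p^2}{s^2(1+p/s)}
$$
gives the first and last statements in (2.1).

On the circle $|z|=1/(1+\mu)$, Lemma 2.1(iv) gives
$$
|K_\lambda(z)-z|\le\frac\mu2\,\frac{|z|^2}{1-|z|}=\frac{|z|}2 .
$$
By Rouché's theorem, for $|p|<1/L$ the equation $K_\lambda(z)=p$ has exactly one root inside this circle. The root is simple, hence analytic in $p$. For $p\in[0,1/L)$ it equals $\Phi_\lambda(p)$, because $0\le\Phi_\lambda(p)\le p$. Cauchy's estimate yields
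$$
|b_j|\le L^j. \tag{2.2}
$$
Differentiate $\int(1+pw)^{-1}\pi_\lambda(dw)$ repeatedly and let $p\downarrow0$. Monotone convergence gives (1.3). In particular the total mass is $-b_2=c_2=\mu/2$. By (2.2) the $j$-th moment is at most $L^{j+2}$, so $\pi_\lambda$ is carried by $(0,L]$. ∎

**Lemma 2.4.** *On $(y(\infty),\infty)$ the law of $\xi$ has the density $f$ given by*
$$
f(y(\lambda))=\lambda e^{1-M(\lambda)}\int\theta\,d\pi_\lambda .
$$

*Proof.* Let $(\xi_t)$ be a Lévy process with $\xi_1$ distributed as $\xi$, and fix $y>y(\infty)$. The process $yt-\xi_t$ is spectrally negative and not monotone. For $q>0$ let $\varphi_y(q)$ be the positive root of $\kappa(z)+yz=q$. The $q$-potential density of this process on $(0,\infty)$ is $x\mapsto\varphi_y'(q)e^{-\varphi_y(q)x}$, see Kyprianou [19, Corollary 8.9]. Therefore
$$
\int_0^\infty e^{-qt}\,\mathbb P[\xi_t<yt]\,dt=\partial_q\log\varphi_y(q).
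$$
Implicit differentiation gives $\partial_y\log\varphi_y(q)=-\varphi_y'(q)$. Hence, for $y(\infty)<y_1<y_2$,
$$
\int_0^\infty e^{-qt}\,\mathbb P[y_1\le\xi_t/t<y_2]\,dt=-\int_{y_1}^{y_2}\varphi_y''(q)\,dy. \tag{2.3}
$$

Write $y=y(\lambda)$. Then
$$
\kappa(\lambda+\lambda z)+y\cdot(\lambda+\lambda z)=K_\lambda(z)+1-M(\lambda),
$$
so that $\varphi_y(q)=\lambda+\lambda\Phi_\lambda(q-1+M(\lambda))$ for $q\ge1$. By (2.1),
$$
-\Phi_\lambda''(p)=\int\frac{2\,\pi_\lambda(dw)}{(1+pw)^3}=\int_0^\infty e^{-pt}\,t^2\int w^{-3}e^{-t/w}\pi_\lambda(dw)\,dt .
$$
It follows that $-\varphi_y''(q)=\int_0^\infty e^{-qt}f_t(y)\,dt$ for $q>1$, where
$$
f_t(y(\lambda))=\lambda t^2e^{t(1-M(\lambda))}\int w^{-3}e^{-t/w}\pi_\lambda(dw).
$$
The moments of $\pi_\lambda$ are continuous in $\lambda$ and its support is locally bounded. Thus $f_t(y)$ is jointly continuous.

Apply uniqueness of Laplace transforms to (2.3) with rational $y_1,y_2$. For almost every $t$, the law of $\xi_t/t$ then has density $f_t$ on $(y(\infty),\infty)$. Let $t\to1$ along such times, and test against continuous functions with compact support in this interval. This gives the claim. ∎

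**Lemma 2.5.** *For $N\ge2m$ we have $|r(\lambda)-r_N(\lambda)|\le\varepsilon_N$. This remains true if $L$ is replaced by a larger number in the definitions of $P_N$ and $\varepsilon_N$.*

*Proof.* Suppose the $m$-th derivative of a smooth function on $[-1,1]$ has total variation $V$. For $N>m$, its Chebyshev interpolant has uniform error at most $4V/(\pi m(N-m)^m)$, see Trefethen [25, Theorem 7.2]. After rescaling $[0,L]$ we have $V\le(L/2)^mA_m/2$. Hence $|\theta-P_N|\le A_m(L/N)^m$ on $[0,L]$. Since $\pi_\lambda$ has mass $\mu/2$,
$$
|r-r_N|\le\tfrac e2(1+\mu)A_m(L/N)^m\le\varepsilon_N .\qquad∎
$$

### 2.2 Exact simulation in the Bondesson class

**Theorem 2.6.** *Let the law of $\xi$ be in $\mathcal B$ and let $\Lambda$ have the law (1.2). For every Borel set $A\subset\mathbb R$,*
$$
\mathbb P[\xi\in A]=\mathbb E\big[r(\Lambda)\mathbf 1_A(y(\Lambda))\big],\qquad 0\le r\le\frac{27}{2e^2}+\frac4e<3.3 .
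$$

*Proof.* By Lemma 2.1(i), the law of $y(\Lambda)$ on $(y(\infty),\infty)$ has the density
$$
g(y(\lambda))=\frac{e^{-M(\lambda)}M'(\lambda)}{|y'(\lambda)|}=\lambda e^{-M(\lambda)}\frac{\mu(\lambda)}{1+\mu(\lambda)}. \tag{2.4}
$$
Lemma 2.4 therefore gives $f(y(\lambda))=r(\lambda)g(y(\lambda))$. By Lemma 2.1(iii), the two laws put the same mass at $y(\infty)$ and no mass below it.

Maximising $s^3e^{-s}$ and $s^2e^{-s}$ shows that $\theta(w)\le27e^{-3}$ and $\theta(w)\le4e^{-2}/w$. By (2.1),
$$
r=\frac e\mu\int\theta\,d\pi_\lambda+e\int\theta\,d\pi_\lambda\le\frac e\mu\cdot\frac{27}{e^3}\cdot\frac\mu2+e\cdot\frac4{e^2}.\qquad∎
$$

**Theorem 2.7.** *For every law in $\mathcal B$, the scheme of Section 1 stops almost surely and its output has exactly that law. The number of rounds is geometric with mean $3.3$.*

*Suppose that $\kappa(\lambda),\dots,\kappa^{(N)}(\lambda)$ can be obtained in $O(N^3)$ operations, with an absolute implied constant. Then the expected total cost is at most*
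$$
C\Big(1+\mathbb E\big[\log\big(2+|\log(\Lambda/\lambda_0)|\big)\mathbf 1_{\{\Lambda<\infty\}}\big]\Big), \tag{2.5}
$$
*where $C$ is an absolute constant.*

*Proof.* Write $M_j=M(\lambda_j)$ and $\mu_j=\mu(\lambda_j)$. Step 1 selects $j$ with probability $e^{-M_j}-e^{-M_{j+1}}$, using $O(\log(2+|J|))$ evaluations of $M$.

By Lemma 2.1(ii), we have $1/4\le M'(\lambda)/M'(\lambda_J)\le2$ on $[\lambda_J,2\lambda_J]$. The expression in Step 2 is therefore a probability. The kept value has density proportional to $e^{-M}M'$, so Steps 1 and 2 generate the law (1.2). Each attempt in Step 2 succeeds with probability at least
$$
\frac18\int_0^1e^{-2\mu_Js}\,ds\ge\frac1{8(1+2\mu_J)}.
$$
Since $\mu_J\le2M_J\le2\mathcal E$, the expected number of attempts is at most $40$.

By Lemma 2.5, Step 3 stops when $U\ne r(\Lambda)$, and it then accepts exactly when $U<r(\Lambda)$. Theorem 2.6 shows that a round is accepted with probability $1/3.3$ and that the accepted value has the law of $\xi$.

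Level $N$ is inconclusive only if $|U-r(\Lambda)|\le2\varepsilon_N$. Given $\Lambda$, this has probability at most $2\varepsilon_N$. The conditional expected cost of Step 3 is thus at most
$$
C+C\sum_{N=8,16,\dots}(2N)^3L^5N^{-4}\le CL^5 .
$$
We have $L\le2+4M(\Lambda)$, and $M(\Lambda)$ has the law of $\mathcal E\wedge M(\infty)$. So Step 3 has expected cost bounded by an absolute constant. Finally $|J|\le1+|\log_2(\Lambda/\lambda_0)|$, and Wald's identity for the sum over rounds gives (2.5). ∎

**Remark.** For a one-sided tempered stable law with $\alpha\in[1,2)$, we have $\kappa''(\lambda)=A(\lambda+b)^{\alpha-2}$ with $A>0$, $b\ge0$. Thus $\mu(\lambda)/\lambda$ is non-decreasing. The choice $\lambda_0=\max\{A^{-1/\alpha},A^{-1/2}b^{1-\alpha/2}\}$ gives $1/2\le\mu(\lambda_0)\le1$, and hence
$$
\mathbb P[|\log(\Lambda/\lambda_0)|>s]\le2e^{-s/2}.
$$
The cost is then bounded over all $A$, $b$ and $\alpha$. The theorem also applies to the integrated variance in the method of Broadie and Kaya [5], once the endpoints and the Bessel variable of Glasserman and Kim [14] are fixed.

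The next result covers transforms which have no closed form.

**Theorem 2.8.** *Let the law of $\xi$ be in $\mathcal B$, with $M(\infty)=\infty$. Suppose we are given $B,m_0\ge1$ such that $\mu(1)\le2^B$. Suppose also that, for all $\lambda>0$ and $\ell\ge1$, a routine computes $\kappa(\lambda)$ with error at most $2^{-\ell}$ in at most $(B+\ell+|\log\lambda|)^{m_0}$ elementary operations.*

*Then $\xi$ can be sampled exactly by elementary operations, at expected cost at most*
$$
C\,\mathbb E\big[(B+|\log\Lambda|)^{m_1}\big],
$$
*where $C$ and $m_1$ depend only on $m_0$.*

*Proof.* See Subsection 3.1 of the Appendix. ∎

### 2.3 Branching processes and the alpha-CIR process

Let $\psi_1,\dots,\psi_d$ be functions of the form (0.2) with $\psi_i'(0+)>-\infty$. For $0\le i\le d$ and $1\le j\le d$ with $j\ne i$, let $\phi_{ij}$ be a CBF with $\phi_{ij}(0)=0$ and $\phi_{ij}'(0+)<\infty$. Let $X$ be the $d$-type CBI process in which:

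- type $i$ branches with mechanism $\psi_i$;
- type $i$ produces type $j$ with mechanism $\phi_{ij}$;
- type $j$ immigrates with mechanism $\phi_{0j}$.

For $\zeta,\zeta'\in\mathbb R_+^d$ and $X_0=x$, consider
$$
\xi=\zeta\cdot X_\Delta+\int_0^\Delta\zeta'\cdot X_s\,ds .
$$
The affine transform formula of Duffie et al. [12], applied to $X$ and its time integral, reads
$$
-\kappa(\lambda)=x\cdot v(\Delta)+\int_0^\Delta\sum_j\phi_{0j}(v_j(s))\,ds, \tag{2.6}
$$
where $v$ is the non-negative solution of
$$
\dot v_i=-\psi_i(v_i)+\sum_{j\ne i}\phi_{ij}(v_j)+\lambda\zeta_i',\qquad v(0)=\lambda\zeta .
$$

**Theorem 2.9.** *The function (2.6) is a CBF of $\lambda$. Hence the law of $\xi$ is in $\mathcal B$. In particular, every transition law of the alpha-CIR process is in $\mathcal B$.*

*Proof.* Let $\beta_i,\rho_i$ be the parameters of $\psi_i$ in (0.2). Then
$$
\frac{\psi_i(z)}z=\psi_i'(0+)+\beta_iz+\int\frac z{z+s}\,\frac{\rho_i(ds)}s .
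$$
For small $h>0$, the function $1+h\psi_i(z)/z$ is therefore a CBF which is positive at $0$. By Lemma 2.2, the inverse $G_i$ of $z\mapsto z+h\psi_i(z)$ is a CBF.

With $\Delta/h$ an integer, consider the implicit scheme
$$
v^0=\lambda\zeta,\qquad v_i^{l+1}=G_i\Big(v_i^l+h\sum_{j\ne i}\phi_{ij}(v_j^l)+h\lambda\zeta_i'\Big).
$$
By induction, each $v_i^l$ is a CBF of $\lambda$.

Since $\psi_i'\ge\psi_i'(0+)$, the map $G_i$ is Lipschitz with constant $1+Ch$. The functions $\phi_{ij}$ are also Lipschitz. For fixed $\lambda$, the exact solution is $C^1$ in time, so it satisfies the recursion up to an error $o(h)$, uniformly on $[0,\Delta]$. The discrete Gronwall inequality gives $\max_l|v^l-v(lh)|\to0$.

Replacing the integral by a Riemann sum, we see that (2.6) is a pointwise limit of CBFs. It vanishes at $0+$ because $\xi$ is finite.

For the alpha-CIR process take $d=1$, $\psi_1=\psi$, $\phi_{01}(z)=az$, $\zeta=1$ and $\zeta'=0$. The function $\psi$ has the form (0.2) because $z^{-1-\alpha}$ is completely monotone. ∎

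It remains to locate $\Lambda$ for the law (1.1). From now on, constants may depend on $a,k,\sigma_1,\sigma_2,\alpha$, but not on $x\ge0$ or $\Delta\in(0,1]$. Put $S=(x+\Delta)\Delta$ and
$$
\lambda_0=\min\big\{(S\sigma_1^2/2)^{-1/2},\,(S\eta)^{-1/\alpha}\big\}, \tag{2.7}
$$
where a term with a zero coefficient is read as $+\infty$.

**Lemma 2.10.** *For the law (1.1) we have $M(\lambda)\le CS\lambda\chi(\lambda)$, $M(\infty)=\infty$ and*
$$
\mathbb P[|\log(\Lambda/\lambda_0)|>s]\le Ce^{-cs},\qquad s\ge0 .
$$

*Proof.* The Riccati equation gives
$$
v_t=\lambda e^{-kt-\int_0^t\chi(v_s)ds},\qquad \partial_\lambda v_t=\frac{v_t}\lambda\,e^{-\int_0^tv_s\chi'(v_s)ds},
$$
$$
-\partial_\lambda^2v_t=\partial_\lambda v_t\int_0^t\psi''(v_s)\,\partial_\lambda v_s\,ds\ge0 .
$$
The function $\chi$ is increasing and concave, with $z\chi'(z)\le\chi(z)$. For $t\le1$ we have $v_t\le e^{|k|}\lambda$, and so $\chi(v_t)\le e^{|k|}\chi(\lambda)$. It follows that $v_t-\lambda\partial_\lambda v_t\le Ct\lambda\chi(\lambda)$. Inserting this in (1.1) proves the bound on $M$.

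Now let $t\le\Delta\wedge(1/\chi(\lambda))$. The same formulas give $\partial_\lambda v_t\ge c$. Also
$$
\psi''(v_t)\ge(\alpha-1)\chi(v_t)/v_t\ge c\chi(\lambda)/\lambda .
$$
Hence $-\lambda^2\partial_\lambda^2v_t\ge ct\lambda\chi(\lambda)$ for these $t$.

If $\Delta\chi(\lambda)\le1$, this yields $\mu(\lambda)\ge cS\lambda\chi(\lambda)$. If $\Delta\chi(\lambda)>1$, the immigration term alone yields
$$
\mu(\lambda)\ge c\int_0^{1/\chi(\lambda)}t\lambda\chi(\lambda)\,dt=\frac{c\lambda}{2\chi(\lambda)}.
$$
The last quantity is bounded below, because $\chi(\lambda)>1$ and $\lambda/\chi(\lambda)$ is non-decreasing.

By (2.7), we have $1\le S\lambda_0\chi(\lambda_0)\le2$. Thus $\mu\ge c$ on $[\lambda_0,\infty)$, and $M(\lambda)\le C\lambda/\lambda_0$ on $(0,\lambda_0]$. Consequently $M(\lambda_0e^s)\ge cs$ and $M(\lambda_0e^{-s})\le Ce^{-s}$. The remaining claims follow from (1.2). ∎

**Corollary 2.11.** *Let $a>0$ and $\alpha\in(1,2)$. The values $X^n_{t_1},\dots,X^n_{t_n}$ are strictly positive, and*
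$$
(X^n_{t_0},\dots,X^n_{t_n})\overset{d}{=}(X_{t_0},\dots,X_{t_n}).
$$

*(i) Count an evaluation of $(v_\Delta(\lambda),u_\Delta(\lambda))$ at a real $\lambda>0$ as one operation. Then each step can be performed at expected cost at most $C$, uniformly in the state and in $\Delta\in(0,1]$.*

*(ii) With elementary operations only, a step can be sampled exactly at expected cost at most $C\log^{m_1}(2+x+1/\Delta)$, where $m_1$ is an absolute constant. On the equidistant grid, the whole vector has expected cost at most $C_{T,x_0}\,n\log^{m_1}(2+n)$.*

*Proof.* Exactness follows from Theorems 2.7 and 2.9 and the Markov property. Strict positivity follows from $M(\infty)=\infty$ and Remark 1.1.

For (i), the autonomous Riccati equation gives
$$
\psi(\lambda)\,\partial_\lambda v_\Delta=\psi(v_\Delta),\qquad \psi(\lambda)\,\partial_\lambda u_\Delta=\lambda-v_\Delta .
$$
When $\psi(\lambda)\ne0$, power series arithmetic produces $N$ derivatives of $\kappa$ from $(v_\Delta(\lambda),u_\Delta(\lambda))$ in $O(N^3)$ operations. The function $\psi$ has at most one positive zero. The scheme avoids it almost surely if we multiply (2.7) by an independent uniform variable on $[1,2]$. By Lemma 2.10, the bound (2.5) is then at most $C$.

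For (ii), Lemma 2.10 gives $\mu(1)\le2M(1)\le C(1+x)$. Together with Lemma 3.1 below, this verifies the assumptions of Theorem 2.8 with $B=C\log(2+x)$ and an absolute $m_0$. Since $|\log\lambda_0|\le C\log(2+x+1/\Delta)$, Lemma 2.10 gives the cost of one step. To sum over the grid, use
$$
\log^{m_1}(2+x+n/T)\le C_T(1+x)\log^{m_1}(2+n)
$$
and $\sup_{t\le T}\mathbb E[X_t]<\infty$. ∎

**Remark.** There is no conflict with the lower bound in [17]. That bound concerns approximations built from prescribed increments of the noise. The present scheme generates the joint law of the solution on the grid and does not return those increments.

## Conclusion

One rejection method samples every law in $\mathcal B$ exactly, with acceptance probability $1/3.3$. It removes the discretisation error for the alpha-CIR process and for the one-type CBI processes of Subsection 2.3. For several types it gives each non-negative linear functional, but not the joint law of the coordinates. The constants in the cost bounds have not been optimised, and we have not studied a floating point implementation.

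## 3. Appendix

### 3.1 Exact simulation from approximate values of the transform

*Proof of Theorem 2.8.* Take $\lambda_0=1$. Write $y_j=y(\lambda_j)$, $\omega_j=\mathbb P[J=j]$ and
$$
D=B+|J|+\log(1/\omega_J).
$$
In this proof, all polynomial bounds depend only on $m_0$. Lemma 2.1(ii) gives
$$
\mu_J/2\le M_{J+1}-M_J\le2\mu_J,\qquad \mu_J/2\le\mu\le4\mu_J\ \text{ on }[\lambda_J,\lambda_{J+1}].
$$
Since $\omega_J\le M_{J+1}-M_J$ and $\omega_J\le e^{-M_J}$, on this interval we have
$$
e^{-D}/4\le\mu\le8D. \tag{3.1}
$$

*Computing derivatives.* Consider the $j$-th divided difference of $z\mapsto\kappa(\lambda+\lambda z)$ at $0,\delta,\dots,j\delta$. It equals $\lambda^j\kappa^{(j)}(\lambda+\lambda z)/j!$ for some $z\in[0,j\delta]$. For $j\ge1$ the function $|\kappa^{(j+1)}|$ is non-increasing. By Lemma 2.1(iv), the divided difference is therefore within $j(j+1)\delta\mu(\lambda)/2$ of $c_j$.

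Errors of size $\epsilon$ in the values of $\kappa$ change the divided difference by at most $\epsilon(2/\delta)^j$. Also $\mu(\lambda)\le2^B\max\{\lambda^2,1/\lambda\}$. Thus $c_0,\dots,c_N$ can be computed with error $2^{-\ell}$ at a cost polynomial in $N+\ell+B+|\log\lambda|$. The same holds for $M(\lambda)$, $\mu(\lambda)$ and $y(\lambda)$.

*Step 1.* We decide each comparison of $\mathcal E$ with $M_j$ by increasing $\ell$. Only indices $|j|\le C(1+|J|)$ are visited. Given $J$, the distance from $\mathcal E$ to the set $\{M_j:j\in\mathbb Z\}$ is below $2^{-\ell}$ with probability at most $2^{1-\ell}/\omega_J$. The conditional expected cost is therefore polynomial in $D$.

*Step 2.* To make the output an explicit number, we draw $Y=y(\Lambda)$ in place of $\Lambda$. Given $J$, it has density $g/\omega_J$ on $[y_{J+1},y_J]$. By Lemma 2.1(i), the length of this interval lies between $1/(2\lambda_J)$ and $2(1+\mu_J)/\lambda_J$.

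Compute an interval containing it, of length at most $3(1+\mu_J)/\lambda_J$, and draw $Y$ uniformly there. Discard $Y$ if it is outside $[y_{J+1},y_J]$. Otherwise keep it with probability $g(Y)/(8g(y_J))$, which is at most $1$ by (2.4). Repeat until a value is kept. An attempt succeeds with probability at least
$$
\frac{\omega_J\lambda_J}{24\,g(y_J)(1+\mu_J)}\ge\frac{1-e^{-\mu_J/2}}{24\mu_J}\ge\frac1{48(1+D)} .
$$

Since $|y'|\ge\lambda^{-2}$, bisection computes $\Lambda=y^{-1}(Y)$ with relative error $2^{-\ell}$ at a cost polynomial in $D+\ell$. Moreover $\lambda M'=\mu$, and for $j\ge2$,
$$
|\lambda c_j'(\lambda)|=|jc_j+(j+1)c_{j+1}|\le(j+1)\mu .
$$
By (3.1), the probability of keeping $Y$ and the numbers $c_2(\Lambda),\dots,c_N(\Lambda)$ can be computed with error $2^{-\ell}$ at a cost polynomial in $D+\ell+N$.

We compute the endpoints $y_J,y_{J+1}$ with error $2^{-\ell}/\lambda_J$. Each comparison in an attempt is then undecided at precision $\ell$ with probability at most $C2^{-\ell}$. Hence the conditional expected cost of Step 2 is polynomial in $D$.

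*Step 3.* Compute a number $L$ with $2(1+4\mu_J)\le L\le CD$, and use it in Lemma 2.5. The proof of (2.2) used only the bound $|c_j|\le\mu/2$. It therefore gives $|\tilde b_j|\le(3L)^j$ for any complex coefficients satisfying $|\tilde c_i-c_i|\le1$. For such coefficients, the Schwarz lemma yields
$$
|\tilde b_j-b_j|\le2(3L)^j\max_{i\le j}|\tilde c_i-c_i| .
$$
The polynomial $P_N$ is bounded by $CL$ on $[0,1]$, so its coefficients are at most $LC^N$ in absolute value.

Using (3.1) again, we can compute $\tilde r_N$ within $\varepsilon_N$ of $r_N(\Lambda)$ in at most $C_m(N+D)^{m_2}$ operations. The exponent $m_2$ does not depend on $m$, because $\varepsilon_N\ge N^{-m}$. Fix $m>m_2$. Double $N$, starting from $2m$, until $|U-\tilde r_N|>2\varepsilon_N$. This decides correctly whether $U<r(\Lambda)$. Level $N$ is inconclusive with probability at most $C\varepsilon_N$, so the conditional expected cost is at most $CD^{m_2+m+1}$.

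By Theorem 2.6 the output $Y$ is exact. By Wald's identity the expected cost is at most $C\,\mathbb E[D^{m_1}]$ for some $m_1$. Finally, separating the indices with $\omega_j\ge e^{-|j|}$ from the others gives
$$
\sum_j\omega_j\log^{m_1}(1/\omega_j)\le\mathbb E[|J|^{m_1}]+C\sum_je^{-|j|/2}.
$$
Since $|J|\le1+|\log_2\Lambda|$, the theorem follows. ∎

### 3.2 Solving the Riccati equation

**Lemma 3.1.** *For $\lambda>0$, $\Delta\in(0,1]$ and $\ell\ge1$, the numbers $v_\Delta(\lambda)$ and $u_\Delta(\lambda)$ can be computed with error $2^{-\ell}$ in at most $C(\ell+|\log\lambda|)^4$ elementary operations.*

*Proof.* For $z>0$ put $\delta(z)=1/(24(1+|k|+\chi(z)))$. On the complex disc $|v-z|\le z/2$ we have $|\psi(v)|\le3z(|k|+\chi(z))$. The solution started at $z$ is therefore analytic and stays in this disc for complex $|t|<4\delta(z)$.

On $[0,\delta(z)]$, its Taylor polynomial of degree $N$ has error at most $z4^{-N}$ and stays within $z/6$ of $z$. The integral of the polynomial approximates $u_t(z)$ with the same error bound. The polynomial is computed in $O(N^3)$ operations.

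Take $N\ge5$. Starting from $\lambda$, iterate this Taylor step with step length $\delta(z)$, shortening the last step to end at $\Delta$. Define $z_*$ by $\chi(z_*)=8(1+|k|)$.

If $z\ge z_*$, then $\psi\ge3z\chi(z)/16$ on $[z/2,3z/2]$ and $\delta(z)\ge1/(27\chi(z))$. A full numerical step thus decreases $z$ by at least $z/144-z4^{-5}\ge z/200$. If $z<z_*$, a full step has length at least $c$ and ends below $7z_*/6$. Hence there are at most $C(1+|\log\lambda|)$ steps, and all iterates are at most $C(1+\lambda)$.

Since $0\le\partial_\lambda v_t\le e^{|k|}$ for $t\le1$, the local errors contribute at most $C(1+\lambda)^24^{-N}$ to both $v_\Delta$ and $u_\Delta$. It suffices to take $N$ of order $\ell+|\log\lambda|$. ∎
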